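\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\FF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\dd{\mathfrak{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\fr}{fr}

\begin{document}

\title{\Large\bf Irreducibility of SPDEs driven by pure jump noise:\\ arbitrary drifts and exceptional times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

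\begin{center}
\begin{minipage}{140mm}
{\bf Abstract:}
Wang, Yang, Zhai and Zhang derived the irreducibility of an SPDE with pure jump noise from three hypotheses: well-posedness with the strong Markov property, a locally uniform lower bound on the probability of staying in a small ball, and nondegeneracy of the jumps. We prove that a weaker form of the third hypothesis alone forces every solution to have full support at all times outside an $F_\sigma$ set of Lebesgue measure zero. The drift is arbitrary, and neither uniqueness nor the Markov property is needed.

\vskip 0.2cm
This is optimal in two respects. Every null $F_\sigma$ set is the set of exceptional times of some well-posed equation. For additive noise, the nondegeneracy condition is necessary for the conclusion to hold with all drifts. We also give a necessary and sufficient condition for a Markov family to have no exceptional times. It holds as soon as the transition probabilities are continuous at one initial point, or are pointwise limits of Feller kernels. For additive noise, the staying hypothesis can simply be deleted from the original theorem in dimension one, and in no higher dimension.

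\vspace{3mm}{\bf Keywords:} Irreducibility; pure jump noise; stochastic partial differential equations; measurable coefficients; exceptional times; ergodicity.

\vspace{3mm}{\bf AMS Subject Classification (2020):} 60H15; 60G51; 60J76; 37A25.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and motivation}

A Markov family $\{X^x,x\in H\}$ on a separable Hilbert space $H$ is called \emph{irreducible} if
\[
\PP(X^x(t)\in U)>0\quad\text{for all }x\in H,\ t>0\text{ and all non-empty open }U\subset H.
\]
This property is a standard ingredient in proofs that an invariant measure is unique. We study it for equations driven by a Poisson random measure.

A jump takes no time, whereas a drift needs time to act. One may therefore expect that, if the jumps can lead from any point to any open set, then no drift can prevent irreducibility. This paper determines how far that is true.

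\medskip
\textbf{The existing results}

Early results dealt with noise of stable type; see \cite{PZ} for semilinear SPDEs and \cite{XZ} for SDEs with singular coefficients. For SDEs with regular coefficients, Simon \cite{Simon} and Kulik \cite{Kulik} described the support of the law on path space.

The work closest to ours is the general criterion of Wang, Yang, Zhai and Zhang \cite[Theorems 2.1 and 2.2]{WYZZ}. It has three hypotheses, recalled in Section 2:
\begin{itemize}
\item[(W1)] the equation is well posed and strong Markov;
\item[(W2)] solutions starting near a point stay near it for a fixed time, with probability bounded from below;
\item[(W3)] any open set can be reached from any point by a finite chain of jumps which is stable under small perturbations.
\end{itemize}
Hypothesis (W2) concerns the solution, and it is checked model by model in \cite{WYZZ} and \cite{YWZ}. The accessibility criterion of \cite{WYZZ2} contains a hypothesis of the same kind at the origin. Recently Batisse, Guillin, Nectoux and Wu \cite{BGNW} proved irreducibility for kinetic Langevin equations with measurable drift, in a framework of weak well-posedness and continuous dependence on the initial condition.

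\medskip
\textbf{Our contributions}

\textbf{(I)} We drop (W1) and (W2), and replace (W3) by a weaker condition that allows a merely measurable jump coefficient. Then every solution has full support at all times outside a null $F_\sigma$ set (Theorem \ref{thm-ae}).

\textbf{(II)} For Markov families we characterize the absence of exceptional times (Theorem \ref{thm-all}). In particular, a Feller family with nondegenerate jumps is always irreducible, and so is a family which is a pointwise limit in law of Feller approximations.

\textbf{(III)} For additive noise, the conclusion of (I) holds for all drifts if and only if the support of the L\'evy measure generates a dense semigroup (Theorem \ref{thm-iff}).

\textbf{(IV)} The exceptional set in (I) cannot be made smaller: every null $F_\sigma$ set occurs, even under (W1) and (W3). For additive noise, (W1) and (W3) imply irreducibility exactly when $\dim H=1$. In infinite dimensions there is a counterexample for \emph{every} L\'evy measure (Theorem \ref{thm-sharp}).

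\medskip
\textbf{Comparison with the existing works}

Both main theorems of \cite{WYZZ} are contained in Theorem \ref{thm-all}(a). Theorem \ref{thm-ae} also applies to weak solutions of equations for which uniqueness is unknown or false. For coercive equations it leads to full support at every time, with no monotonicity assumption (Proposition \ref{prop-coercive}). We do not treat irreducibility that is produced by the interaction of a degenerate noise with a particular drift, as in \cite{BGNW,Kulik}.

\medskip
\textbf{The main idea.} The proof in \cite{WYZZ} steers the solution along a chain of jumps and uses (W2) to control it between the jumps. We argue instead with the set $I$ of times at which the law of $X(t)$ does not charge a given open set $O$. If the process jumped into $O$ at a density point of $I$, then by right continuity it would lie in $O$ during a subset of $I$ of positive measure. Fubini's theorem excludes this. By the compensation formula, the rate of jumps into $O$ therefore vanishes at almost every time in $I$. So for almost every $t$ the jumps cannot leave the support of $X(t)$, and nondegeneracy forces this support to be $H$.

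It is well known that a fixed closed set which is invariant for a jump equation must be stable under the jumps; see \cite{AJ,FTT}. Our argument is a version of that principle for the moving support of a single solution.

Section 2 contains the framework and the statements, and Section 3 the proofs. Sections 4 and 5 give applications to irreducibility and to invariant measures.

\section{Preliminaries and statements of the main results}

Let $V\subset H\subset V^*$ be a Gelfand triple, where $H\ne\{0\}$ is a real separable Hilbert space with norm $|\cdot|$ and $V$ is a reflexive Banach space. The case $V=H$ is allowed. We write $\langle\cdot,\cdot\rangle$ for both the inner product and the duality, $B(x,r)$ for open balls in $H$, and $\Leb$ for Lebesgue measure.

Let $Z$ be a metric space with a Borel measure $\nu$, and let $Z_m\uparrow Z$ be Borel sets of finite measure. Let $(\Omega,\cF,\FF,\PP)$ satisfy the usual conditions. Let $N$ be the counting measure of an $\FF$-Poisson point process on $Z$ with intensity $\nu$, and put $\tilde N(dz,dt)=N(dz,dt)-\nu(dz)dt$. For measurable maps $\cA:V\to V^*$ and $\sigma:H\times Z\to H$, consider
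\begin{equation}\label{eq}
dX(t)=\cA(X(t))dt+\int_{Z_1^c}\sigma(X(t-),z)\tilde N(dz,dt)+\int_{Z_1}\sigma(X(t-),z)N(dz,dt).
\end{equation}
As in \cite{WYZZ}, a \emph{solution} is an adapted c\`adl\`ag process in $H$ which lies in $V$ for $dt\otimes\PP$-almost all $(t,\omega)$, satisfies
\[
\int_0^t\Big(\|\cA(X(s))\|_{V^*}+\int_{Z_1^c}|\sigma(X(s),z)|^2\nu(dz)\Big)ds<\infty,\quad t\geq 0,\quad\text{a.s.},
\]
and satisfies the integral form of \eqref{eq} in $V^*$. The drift integral is continuous in $V^*$. Hence, almost surely,
\begin{equation}\label{jump}
X(t)-X(t-)=\int_Z\sigma(X(t-),z)N(dz,\{t\})\quad\text{for all }t>0.
\end{equation}
Our first two theorems use the equation only through \eqref{jump}.

Define the jump kernel by
\[
J(x,B)=\nu\{z\in Z:\ x+\sigma(x,z)\in B\}\in[0,\infty].
\]
Our nondegeneracy condition says that every proper closed set has a relatively open part from which it can be left by one jump.

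\begin{ass}\label{ass-N}
For every non-empty closed set $C\neq H$ there is an open set $G$ with $G\cap C\neq\emptyset$ such that $J(x,H\setminus C)>0$ for all $x\in G\cap C$.
\end{ass}

By \emph{additive noise} we mean that $Z=H$, $\nu$ is a L\'evy measure, $Z_m=\{|z|>1/m\}$ and $\sigma(x,z)=z$. Then \eqref{eq} reads
\begin{equation}\label{eq-add}
dX(t)=\cA(X(t))dt+dL(t),\qquad L(t)=\int_0^t\!\!\int_{|z|\leq1}z\tilde N(dz,ds)+\int_0^t\!\!\int_{|z|>1}zN(dz,ds).
\end{equation}
In this case $\Gamma$ denotes the closure of the set of finite sums of points of $\supp\nu$, the empty sum included.

For comparison we recall Assumptions 2.1--2.3 of \cite{WYZZ}.
\begin{itemize}
\item[(W1)] For each $x\in H$, \eqref{eq} has a unique solution $X^x$ starting from $x$, and these solutions form a strong Markov family.
\item[(W2)] At each $h\in H$ the following holds. For all small $\eta>0$ there are $\epsilon,t>0$ with
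\[
\inf_{y\in B(h,\epsilon)}\PP\big(X^y(s)\in B(h,\eta)\text{ for all }s<t\big)>0.
\]
\item[(W3)] This is the chain condition \cite[Assumption 2.3]{WYZZ}. We need only the following part of it. For $h\neq y$ and $r>0$ there are points $q_0=h,q_1,\dots,q_n$ with $q_n\in B(y,r)$ such that, for each $i<n$ and $\eta>0$, some neighbourhood $G$ of $q_i$ and some set $\Lambda$ with $\nu(\Lambda)>0$ satisfy
\[
x+\sigma(x,z)\in B(q_{i+1},\eta)\quad\text{for all }x\in G,\ z\in\Lambda.
\]
\end{itemize}
For additive noise, the chain condition of \cite{WYZZ} amounts to $\Gamma=H$; see \cite[Section 4.1]{WYZZ}.

\begin{prop}\label{prop-N}
\begin{itemize}
\item[(i)] {\rm(W3)} implies Assumption \ref{ass-N}.
\item[(ii)] Suppose that $\sigma(\cdot,z)$ is continuous for each $z$. Then Assumption \ref{ass-N} holds if and only if no non-empty closed set $C\ne H$ satisfies $J(x,H\setminus C)=0$ for all $x\in C$.
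\item[(iii)] For additive noise, Assumption \ref{ass-N} holds if and only if $\Gamma=H$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $h\in C$ and a ball $B(y,r)$ disjoint from $C$. The chain has an index $i$ with $q_i\in C$ and $q_{i+1}\notin C$. Apply (W3) with $\eta<\dist(q_{i+1},C)$.

(ii) By Fatou's lemma $J(\cdot,H\setminus C)$ is lower semicontinuous, so the set where it is positive is open.

(iii) For closed $C$, the equality $J(x,H\setminus C)=0$ means that $x+\supp\nu\subset C$. The set $\Gamma$ has this property at each of its points. Conversely, a non-empty closed set having it at each of its points contains a translate of $\Gamma$. Now use (ii).
\end{proof}

For a process $X$, let $\mu_t$ be the law of $X(t)$ and let $S_t=\supp\mu_t$. The set of \emph{exceptional times} of $X$ is
\[
\cE(X)=\{t>0:\ S_t\neq H\}.
\]

\begin{thm}\label{thm-ae}
Let $X$ be any solution of \eqref{eq} or, more generally, any adapted c\`adl\`ag process satisfying \eqref{jump}. Then for almost every $t>0$,
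\begin{equation}\label{inv}
J(x,H\setminus S_t)=0\quad\text{for $\mu_t$-almost every }x.
\end{equation}
If Assumption \ref{ass-N} holds, then $\cE(X)$ is an $F_\sigma$ set of Lebesgue measure zero. In particular it is meagre.
\end{thm}

To pass from almost every time to every time we use the Chapman--Kolmogorov equation.

\begin{ass}\label{ass-M}
For each $x\in H$ we are given an adapted c\`adl\`ag process $X^x$ satisfying \eqref{jump} and $X^x(0)=x$. The laws $P_t(x,\cdot)$ of $X^x(t)$ are Borel kernels, and $P_{s+t}=P_sP_t$.
\end{ass}

\begin{thm}\label{thm-all}
Under Assumptions \ref{ass-N} and \ref{ass-M}, the family $\{X^x\}$ is irreducible if and only if, for every non-empty open set $U$ and every $T>0$, the set
\[
R(U,T)=\big\{r\in(0,T):\ \{y:P_r(y,U)>0\}\text{ has an interior point}\big\}
\]
is not a Lebesgue null set. Each of the following conditions is sufficient.
\begin{itemize}
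\item[(a)] The property in {\rm(W2)} holds at every point $h$ of a dense subset of $H$.
\item[(b)] There is one point $y_0\in H$ at which $y\mapsto P_t(y,\cdot)$ is weakly continuous for all $t>0$.
\item[(c)] For every $t>0$ and every bounded Lipschitz function $\varphi$, the function $P_t\varphi$ is the pointwise limit of a sequence of continuous functions.
\end{itemize}
\end{thm}

The remaining two theorems concern additive noise. The first shows that the hypothesis of Theorem \ref{thm-ae} cannot be weakened.

\begin{thm}\label{thm-iff}
If $\Gamma=H$, then every solution of \eqref{eq-add}, for every drift, has full support at almost every time.

If $\Gamma\neq H$, then there are a non-empty open set $O$ which is not dense, and a Borel map $\cA:H\to H$ which is locally Lipschitz on $O$, with the following property. For each $x\in O$, equation \eqref{eq-add} with $V=H$ has a unique solution starting from $x$, and this solution never leaves $O$.
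\end{thm}

The choice $\cA=0$ would not do in the second part. For example, a spectrally positive stable process of index in $(1,2)$ has full support at all positive times, although $\Gamma=[0,\infty)$.

The last theorem shows that the conclusion of Theorem \ref{thm-ae} cannot be strengthened, even under (W1).

\begin{thm}\label{thm-sharp}
Consider \eqref{eq-add} with $V=H$.
\begin{itemize}
\item[(i)] Assume {\rm(W1)} and $\Gamma=H$. If $\dim H=1$, or if $H=\RR^d$ and $\nu$ is not singular with respect to Lebesgue measure, then $\{X^x\}$ is irreducible.
\item[(ii)] If $\dim H\geq2$, there are a L\'evy measure $\nu$ with $\supp\nu=H$, a Borel drift $\cA$ and a unit vector $f$ such that {\rm(W1)} holds and $\langle X^0(1),f\rangle\leq0$ a.s. If $\dim H=\infty$, such a drift exists for every L\'evy measure.
\item[(iii)] Let $H=\RR^3$, and let $\nu$ be a finite measure carried by $\QQ^3\setminus\{0\}$ which charges every point of that set. For every $F_\sigma$ set $\cE\subset(0,\infty)$ of Lebesgue measure zero, there is a Borel drift $\cA$ such that {\rm(W1)} holds and $\cE(X^0)=\cE$.
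\end{itemize}
\end{thm}

\begin{rmk}
By (iii), under (W1) and (W3) the exceptional times may be dense, and they may have Hausdorff dimension one. By Theorem \ref{thm-all}(b), the transition probabilities in any such example must be discontinuous at every initial point, for some $t$. We do not determine exactly which singular L\'evy measures on $\RR^d$, $d\geq 2$, admit exceptional times.
\end{rmk}

\section{Proofs of the main results}

We use the compensation formula \cite[Chapter II]{IW}: for predictable $F\geq0$,
\begin{equation}\label{comp}
\EE\int_0^\infty\!\!\int_ZF(t,z)N(dz,dt)=\EE\int_0^\infty\!\!\int_ZF(t,z)\nu(dz)dt.
\end{equation}
Almost surely, $N$ has at most one atom at each time, and it has none at a given deterministic time. So a process satisfying \eqref{jump} has $X(t)=X(t-)$ a.s.\ for each fixed $t$, and $t\mapsto\mu_t$ is weakly continuous.

\subsection{Almost every time}

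\begin{lem}\label{lem-key}
Let $X$ be as in Theorem \ref{thm-ae}, let $O\subset H$ be open, and put $I_O=\{t>0:\mu_t(O)=0\}$. Then $I_O$ is closed in $(0,\infty)$, and
\[
\int_{I_O}\EE\, J(X(t),O)\,dt=0.
\]
\end{lem}

\begin{proof}
The function $t\mapsto\mu_t(O)$ is lower semicontinuous, so $I_O$ is closed. Let
\[
I'=\{t\in I_O:\ \Leb(I_O\cap(t,t+1/n))>0\text{ for all }n\geq1\}.
\]
This is a Borel set, and $\Leb(I_O\setminus I')=0$ by the Lebesgue density theorem. By Fubini's theorem, almost surely
\begin{equation}\label{null}
\Leb\{s\in I_O:\ X(s)\in O\}=0.
\end{equation}

Fix a path for which \eqref{null} holds, and suppose that $X(t)\in O$ for some $t\in I'$. By right continuity the path lies in $O$ throughout some interval $(t,t+1/n)$. This interval meets $I_O$ in a set of positive measure, contradicting \eqref{null}. Hence, almost surely, $X(t)\notin O$ for \emph{all} $t\in I'$.

At an atom $(z,t)$ of $N$ we have $X(t)=X(t-)+\sigma(X(t-),z)$. Therefore
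\[
\int_0^\infty\!\!\int_Z1_{I'}(t)\,1_O\big(X(t-)+\sigma(X(t-),z)\big)N(dz,dt)=0\quad\text{a.s.}
\]
By \eqref{comp}, $\int_{I'}\EE J(X(t-),O)dt=0$. Since $X(t-)=X(t)$ a.s.\ for each $t$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-ae}]
Let $\mathcal O$ be a countable base of non-empty open subsets of $H$. By Lemma \ref{lem-key}, almost every $t$ has the following property: $\EE J(X(t),O)=0$ for every $O\in\mathcal O$ with $\mu_t(O)=0$. The union of these sets $O$ is $H\setminus S_t$. This proves \eqref{inv}.

Let Assumption \ref{ass-N} hold, and let $t\in\cE(X)$. Apply the assumption to $C=S_t$. The open set $G$ meets the support of $\mu_t$, so $\mu_t(G\cap S_t)>0$. Since $J(\cdot,H\setminus S_t)>0$ on $G\cap S_t$, \eqref{inv} fails at $t$. Hence $\cE(X)$ is a null set. Finally, $\cE(X)=\bigcup_{O\in\mathcal O}I_O$ is a countable union of closed null sets, and closed null sets are nowhere dense.
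\end{proof}

\subsection{Every time}

Given a non-empty open set $U$, fix a bounded Lipschitz function $\varphi\geq0$ with $\{\varphi>0\}=U$. For $\delta>0$ put
\begin{equation}\label{Gdelta}
G_\delta=\{y\in H:\ P_r\varphi(y)\geq\delta\text{ for all }r\in[0,\delta]\}.
\end{equation}
The function $r\mapsto P_r\varphi(y)$ is continuous and equals $\varphi(y)$ at $r=0$. Hence the sets $G_\delta$ are Borel, and they increase to $U$ as $\delta\downarrow0$.

\begin{proof}[\bf Proof of Theorem \ref{thm-all}]
If the family is irreducible, then $R(U,T)=(0,T)$. Conversely, suppose that $R(U,T)$ is not null, and fix $x$. By Theorem \ref{thm-ae} there is $r\in R(U,T)$ with $T-r\notin\cE(X^x)$. Let $W$ be a non-empty open set on which $P_r(\cdot,U)>0$. Then $P_{T-r}(x,W)>0$, and so
\[
P_T(x,U)\geq\int_WP_r(y,U)P_{T-r}(x,dy)>0.
\]
It remains to check the three sufficient conditions.

(a) Choose $h\in U$ in the dense set, and a small $\eta$ with $B(h,\eta)\subset U$. With $\epsilon,t$ as in (W2), we have $P_r(\cdot,U)>0$ on $B(h,\epsilon)$ for all $r<t$.

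(b) By Theorem \ref{thm-ae}, $P_r(y_0,U)>0$ for almost every $r$. For such $r$ the portmanteau theorem gives $P_r(\cdot,U)>0$ in a neighbourhood of $y_0$.

(c) By the Baire category theorem, $G_\delta$ is non-meagre for some $\delta\in(0,T)$. Fix $r\in(0,\delta)$. A pointwise limit of continuous functions on a Polish space is continuous at every point outside a meagre set \cite[Theorem 24.14]{Kechris}. Thus $P_r\varphi$ is continuous at some point of $G_\delta$, and is positive near that point. Hence $(0,\delta)\subset R(U,T)$.
\end{proof}

\subsection{Necessity of the nondegeneracy condition}

\begin{proof}[\bf Proof of Theorem \ref{thm-iff}]
The first assertion follows from Theorem \ref{thm-ae} and Proposition \ref{prop-N}(iii).

Suppose that $\Gamma\neq H$, and put $\dd(x)=\dist(x,\Gamma)$. This function is $1$-Lipschitz. Since $\Gamma+\Gamma\subset\Gamma$,
\begin{equation}\label{semi}
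\dd(x+\gamma)\leq\dd(x),\qquad x\in H,\ \gamma\in\Gamma.
\end{equation}
Choose $\rho\in(0,1]$ with $\rho<\sup\dd$. The set $O=\{\dd<\rho\}$ is open, contains $0$ and is not dense. We construct a drift which cancels more and more of the compensator of $L$ as the boundary of $O$ is approached.

\medskip
\textbf{Step 1. The drift.} Put $\rho_k=\rho(1-2^{-k})$ for $k\geq0$. Choose a non-increasing function $\varepsilon:[0,\rho)\to(0,\infty)$, affine on each $[\rho_k,\rho_{k+1}]$, such that
\begin{equation}\label{eps}
\varepsilon(\rho_k)\leq\frac{\rho-\rho_{k+1}}4,\qquad\int_{|z|\leq2\varepsilon(\rho_k)}|z|^2\nu(dz)\leq16^{-k}.
\end{equation}
Then $2\varepsilon(u)\leq(\rho-u)/2\leq 1/2$ for all $u\in[0,\rho)$. Define
\[
\chi(u,z)=1\wedge\Big(\frac{|z|}{\varepsilon(u)}-1\Big)^+,\qquad a(u)=\int_{|z|\leq1}\chi(u,z)\,z\,\nu(dz).
\]
Thus $\chi(u,z)=0$ for $|z|\leq\varepsilon(u)$, and $\chi(u,z)=1$ for $|z|\geq2\varepsilon(u)$. Since $\nu\{|z|>\varepsilon(\rho_k)\}<\infty$, the map $a$ is bounded and Lipschitz on each $[0,\rho_k]$. Set $\cA=a\circ\dd$ on $O$ and $\cA=0$ elsewhere.

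Fix $x\in O$. Let $X_k$ be the solution starting from $x$ of the equation with the bounded Lipschitz drift $a(\dd(\cdot)\wedge\rho_k)$, and let
\[
\zeta_k=\inf\{t\geq0:\ \dd(X_k(t))\geq\rho_k\}.
\]
By Gronwall's lemma, every $X_j$ with $j\geq k$ agrees with $X_k$ up to time $\zeta_k$. So does every solution of \eqref{eq-add} starting from $x$. Hence $\zeta_k$ is non-decreasing, and it suffices to prove that $\zeta_k\to\infty$ in probability.

\medskip
\textbf{Step 2. A decomposition.} Take $n$ with $\dd(x)\leq\rho_n$. Write $X=X_{n+2}$, $\zeta=\zeta_{n+2}$ and $u(s)=\dd(X(s-))\wedge\rho_{n+2}$, where $X(0-)=x$. On an extension of the probability space, attach to the atoms of $N$ independent marks $w$, uniformly distributed on $(0,1)$. This gives a Poisson random measure $N'$ with intensity $\nu(dz)\,dw\,ds$. By the definition of $a$,
\[
X(t)=x+\Sigma(t)+M(t),
\]
where
\begin{align*}
\Sigma(t)&=\int_0^t\!\!\iint1_{\{w<\chi(u(s),z)\}}\,z\,N'(dz,dw,ds),\\
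M(t)&=\int_0^t\!\!\iint1_{\{w\geq\chi(u(s),z)\}}\,z\,\tilde N'(dz,dw,ds).
\end{align*}
The increments of $\Sigma$ are finite sums of points of $\supp\nu$. By \eqref{semi}, almost surely,
\begin{equation}\label{dM}
\dd(X(t))\leq\dd(X(s))+|M(t)-M(s)|\quad\text{for all }s\leq t.
\end{equation}
Moreover $|M(s)-M(s-)|\leq2\varepsilon(u(s))\leq(\rho-u(s))/2$.

Let $M_n(t)=\int_0^t1_{\{u(s)>\rho_n\}}dM(s)$. By \eqref{eps}, $\EE|M_n(T)|^2\leq16^{-n}T$. Almost surely, $M-M_n$ is constant on every interval $[s,t]$ such that $u>\rho_n$ on $(s,t]$. Indeed, this is clear for the integrals restricted to $\{|z|>1/j\}$, which are defined path by path, and these converge locally uniformly a.s.\ along a subsequence.

\medskip
\textbf{Step 3. The exit estimate.} On $\{\zeta\leq T\}$ put $s=\sup\{r\in[0,\zeta]:u(r)\leq\rho_n\}$. Since $u$ is left continuous, $u(s)\leq\rho_n$. By \eqref{dM} and the bound on the jumps of $M$,
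\[
\dd(X(s))\leq u(s)+\frac{\rho-u(s)}2\leq\rho_{n+1}.
\]
On the other hand $\dd(X(\zeta))\geq\rho_{n+2}$, and $u>\rho_n$ on $(s,\zeta]$. So \eqref{dM} gives
\[
|M_n(\zeta)-M_n(s)|\geq\rho_{n+2}-\rho_{n+1}=\rho2^{-n-2}.
\]
By Doob's inequality,
\[
\PP(\zeta_{n+2}\leq T)\leq\PP\Big(\sup_{t\leq T}|M_n(t)|\geq\rho2^{-n-3}\Big)\leq64\,T\rho^{-2}4^{-n}.
\]
This tends to $0$ as $n\to\infty$, which completes the proof.
\end{proof}

\subsection{Exceptional times}

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}(i)]
Let $H=\RR$ and $x<y$. The difference $X^y-X^x$ is continuous. Let $\tau$ be its first zero. The process equal to $X^x$ before $\tau$ and to $X^y$ from $\tau$ on is a solution starting from $x$. By uniqueness it is $X^x$, so $X^x\leq X^y$ a.s.

Given $h$ and $\eta$, right continuity yields $t>0$ such that, with probability at least $1/2$, both $X^{h-\eta/2}$ and $X^{h+\eta/2}$ stay in $B(h,\eta)$ up to time $t$. On this event each solution starting in $B(h,\eta/2)$ a.s.\ does the same. Thus (W2) holds, and Theorem \ref{thm-all}(a) applies.

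Now let $H=\RR^d$ and let $\nu$ be non-singular. There are $m$ and a non-negative $q\in L^1(\RR^d)$ with $\int q>0$ and $1_{Z_m}(z)\nu(dz)\geq q(z)dz$. Fix $x$, $T$ and $U$, and recall \eqref{Gdelta}. Choose $\delta\in(0,T)$ with $\Leb(G_\delta)>0$. The function
\[
\psi(y)=\int q(z)1_{G_\delta}(y+z)dz
\]
is continuous and has positive integral, so it is positive on a non-empty open set. By Theorem \ref{thm-ae}, $\EE\psi(X^x(t))>0$ for almost every $t$.

Let $\tau_1<\tau_2<\cdots$ be the times of the atoms of $N$ in $Z_m$, and put
\[
F_i=\{T-\delta<\tau_i<T,\ X^x(\tau_i)\in G_\delta\}.
\]
By \eqref{comp}, $\sum_i\PP(F_i)\geq\int_{T-\delta}^T\EE\psi(X^x(t))dt>0$. Choose $i$ with $\PP(F_i)>0$. The strong Markov property gives
\[
P_T\varphi(x)\geq\EE\big[1_{F_i}\,(P_{T-\tau_i}\varphi)(X^x(\tau_i))\big]\geq\delta\,\PP(F_i)>0.
\]
Hence $P_T(x,U)>0$.
\end{proof}

The counterexamples rest on a \emph{clock}, that is, a Borel function of the state which shows the elapsed time whatever the noise has done. A clock allows an autonomous drift to imitate a time-dependent one. In the next lemma we imitate a one-sided version of the drift of the Brownian bridge.

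\begin{lem}\label{lem-clock}
Let $D$ be a Borel subgroup of $H$, let $\theta:D\to\RR$ be Borel and additive, and let $e,f\in H$ with $|f|=1$. Suppose that $\RR f\subset D$, that $\theta=0$ on $\RR f$, and that almost surely
\begin{equation}\label{clock}
te+L(t)\in D\quad\text{and}\quad\theta(te+L(t))=t\qquad\text{for all }t\geq0.
\end{equation}
Put $\lambda(s)=(1-s)^{-1}$ for $s<1$ and $\lambda(s)=0$ for $s\geq1$. Define
\[
\cA(x)=e-\lambda(\theta(x))\langle x,f\rangle^+f\quad(x\in D),\qquad\cA(x)=e\quad(x\notin D).
\]
Then \eqref{eq-add} satisfies {\rm(W1)}, and $\langle X^0(1),f\rangle\leq0$ a.s.
\end{lem}

\begin{proof}
Fix a path of $L$ satisfying \eqref{clock}. Every solution starting from $x$ has the form
\[
X(t)=x+te+L(t)-k(t)f
\]
with $k$ absolutely continuous and $k(0)=0$. If $x\notin D$, such a path never meets $D$, and the equation reduces to $k=0$. If $x\in D$, such a path stays in $D$ and has $\theta(X(t))=\theta(x)+t$. The equation then reduces to
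\begin{equation}\label{kode}
k'(t)=\lambda(\theta(x)+t)\,(w(t)-k(t))^+,\qquad w(t)=\langle x+te+L(t),f\rangle.
\end{equation}

Put $T=1-\theta(x)$. If $T\leq0$, then $k=0$. If $T>0$, the right side of \eqref{kode} is Lipschitz in $k$, locally uniformly in $t\in[0,T)$, so there is a unique solution on $[0,T)$. It is non-decreasing and bounded by $\sup_{[0,T]}w^+$. It therefore extends to an absolutely continuous function on $[0,T]$, and it must be constant afterwards. This proves existence and uniqueness.

By Picard iteration, $X^x=\Phi(x,L)$ for a Borel non-anticipating map $\Phi$. For a finite stopping time $\tau$, the process $L^\tau=L(\tau+\cdot)-L(\tau)$ also satisfies \eqref{clock}. By uniqueness, $X^x(\tau+\cdot)=\Phi(X^x(\tau),L^\tau)$. Since $L^\tau$ is independent of $\cF_\tau$ and has the law of $L$, the strong Markov property follows.

For $x=0$ we have
\[
\int_0^1\frac{\langle X^0(t),f\rangle^+}{1-t}\,dt=k(1)<\infty.
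\]
Hence $\langle X^0(1-),f\rangle\leq0$. Finally, $X^0(1)=X^0(1-)$ a.s.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}(ii)]
We verify the hypotheses of Lemma \ref{lem-clock}.

\medskip
\textbf{Case 1: $\dim H=\infty$.} Let $\nu$ be any L\'evy measure and $f$ any unit vector. The law of $L$ on the Skorokhod space is tight. So there are compact sets $K_n\subset H$ with
\[
\PP(L(t)\in K_n\text{ for all }t\leq n)\geq1-2^{-n};
\]
see \cite[Chapter 3, Section 7]{EK}. Let $E$ be the linear span of $f$ and all the $K_n$. By the Borel--Cantelli lemma, almost surely $L(t)\in E$ for all $t$.

The space $E$ is $\sigma$-compact, so $E\neq H$ by the Baire category theorem. Choose $e\notin E$. Put $D=E+\RR e$ and $\theta(v+se)=s$ for $v\in E$. The sets $D$ and $\theta^{-1}([a,b])=E+[a,b]e$ are $\sigma$-compact, so $D$ and $\theta$ are Borel. Property \eqref{clock} holds by construction.

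\medskip
\textbf{Case 2: $H=\RR^d$, $d\geq2$.} Here the noise itself keeps the time. We use a lacunary L\'evy measure, a classical source of singular infinitely divisible laws \cite[Section 27]{Sato}. Let $e_1,\dots,e_d$ be the standard basis, and let
\[
\nu=\sum_{n\geq1}2^n\delta_{2^{-n^2}e_1}+\nu_0.
\]
Here $\nu_0$ is a finite measure carried by the points outside $\RR e_1$ with dyadic rational coordinates, and it charges each of them. Then $\supp\nu=\RR^d$ and $\int_{|z|\leq1}|z|\nu(dz)<\infty$. With $e=\int_{|z|\leq1}z\nu(dz)$ we have
\[
te+L(t)=Y(t)e_1+S(t),\qquad Y(t)=\sum_{n\geq1}2^{-n^2}N_n(t),
\]
where $N_n$ is a Poisson process of rate $2^n$ and $S(t)$ has dyadic rational coordinates.

Let $\fr(y)\in[-1/2,1/2)$ be the representative of $y$ modulo $1$. Let $D_1$ be the Borel set of those $y\in\RR$ for which the finite limit
\[
\theta_1(y)=\lim_{n\to\infty}2^n\fr(2^{n^2}y)
\]
exists. For $y,y'\in D_1$, both $\fr(2^{n^2}y)$ and $\fr(2^{n^2}y')$ tend to $0$. Hence for large $n$,
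\[
\fr(2^{n^2}(y\pm y'))=\fr(2^{n^2}y)\pm\fr(2^{n^2}y').
\]
So $D_1$ is a group and $\theta_1$ is additive. The dyadic rationals lie in the kernel of $\theta_1$.

Almost surely $2^{-n}N_n(t)\to t$ for all $t$. This follows from Chebyshev's inequality and the Borel--Cantelli lemma for rational $t$, and then from monotonicity in $t$. Modulo $1$, the number $2^{n^2}Y(t)$ equals $R_n=\sum_{j>n}2^{n^2-j^2}N_j(t)$, and
\[
2^nR_n=2^{-(n+1)}N_{n+1}(t)+O\Big(\sum_{j\geq n+2}2^{n^2+n-j^2+j}\Big)\longrightarrow t.
\]
Thus $\theta_1(Y(t))=t$. Take $D=D_1\times\RR^{d-1}$, $\theta(x)=\theta_1(x_1)$ and $f=e_2$.
\end{proof}

For part (iii), write $\cE=\bigcup_{k\geq1}K_k$ with compact null sets $K_k\subset(0,\infty)$. The drift will push one coordinate down to the level $k$ whenever the clock reaches $K_k$.

If $s\notin K_k$ and $K_k\cap(s,\infty)\neq\emptyset$, put
\[
\lambda_k(s)=\frac1{\min(K_k\cap(s,\infty))-s}.
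\]
Otherwise put $\lambda_k(s)=0$. Define
\[
g(s,v)=\sum_{k\geq1}\lambda_k(s)(v-k)^+,\qquad(s,v)\in\RR^2.
\]
The sum has finitely many non-zero terms. The function $g$ is non-negative, is non-decreasing in $v$, and vanishes for $v\leq1$.

Call $(s,v)$ \emph{blocked} if, for some $k<v$, the set $K_k$ meets $(s,s+\epsilon)$ for every $\epsilon>0$. In that case $s\in K_k$. From a blocked point the push would have to be instantaneous, so we stop the clock there. Let $\beta$ be the indicator of the set of unblocked points, which is a Borel set.

\begin{lem}\label{lem-ode}
For every $(s_0,v_0)\in\RR^2$ the system
\begin{equation}\label{sv}
s'=\beta(s,v),\qquad v'=-\beta(s,v)g(s,v)
\end{equation}
has a unique locally absolutely continuous solution on $[0,\infty)$ starting from $(s_0,v_0)$. If $(s_0,v_0)$ is unblocked, then $s(t)=s_0+t$, and $v(t)\leq k$ whenever $t>0$ and $s_0+t\in K_k$.
\end{lem}

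\begin{proof}
Along any solution, $s$ is non-decreasing, $v$ is non-increasing, and $v'=-g(s,v)s'$. We claim that
\begin{equation}\label{star}
s(t)>s_0\ \text{ and }\ s(t)\in K_k\quad\Longrightarrow\quad v(t)\leq k.
\end{equation}
Indeed, $\lambda_k(r)\geq1/(s(t)-r)$ for all $r<s(t)$ outside the null set $K_k$. If $v(t)>k$, a change of variables gives
\[
v_0-v(t)\geq(v(t)-k)\int_{s_0}^{s(t)}\lambda_k(r)dr=\infty,
\]
which is impossible.

\emph{Blocked initial points.} The constant path is a solution. Suppose that there is another one. Then $t_0=\sup\{t:s(t)=s_0\}$ is finite, and $v(t_0)=v_0$. Take $k<v_0$ as in the definition of a blocked point. By continuity of $s$ there are $t_j\downarrow t_0$ with $s(t_j)\in K_k$ and $s(t_j)>s_0$. By \eqref{star}, $v(t_j)\leq k<v(t_0)$. This contradicts the continuity of $v$.

\emph{Unblocked initial points: uniqueness.} As long as $s(t)=s_0$, the solution is at its initial point. When $s(t)>s_0$, it is at an unblocked point by \eqref{star}. Hence $s(t)=s_0+t$ and $v'=-g(s_0+t,v)$. Since $g$ is non-decreasing in $v$, the squared difference of two solutions is non-increasing, so they coincide.

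\emph{Unblocked initial points: existence.} If $v_0\leq1$, take $s(t)=s_0+t$ and $v$ constant. Otherwise let $k$ be the largest integer smaller than $v_0$. Only $\lambda_1,\dots,\lambda_k$ contribute to $g$ in the region $v\leq v_0$. Let
\[
s_1=\inf\big((K_1\cup\dots\cup K_k)\cap(s_0,\infty)\big).
\]
Since the initial point is unblocked, $s_1>s_0$. If $s_1=\infty$, again take $v$ constant.

If $s_1<\infty$, then $\lambda_j(s)\leq1/(s_1-s)$ on $(s_0,s_1)$ for $j\leq k$. So $v'=-g(s_0+t,v)$ has a solution on $[0,s_1-s_0)$, and the points $(s_0+t,v(t))$ are unblocked. This solution is non-increasing and at least $1$, so it extends absolutely continuously to the closed interval. By \eqref{star} its endpoint is unblocked and has $v\leq k$. We restart from the endpoint. After at most $k$ such steps we obtain a global solution.

The last assertion of the lemma is \eqref{star}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-sharp}(iii)]
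Let $c=(1,\sqrt2)$ and $D=\RR c+\QQ^2\subset\RR^2$. Since $\RR c\cap\QQ^2=\{0\}$, the formula $\theta(sc+q)=s$, $q\in\QQ^2$, defines a Borel function on $D$. Write points of $\RR^3$ as $(u,v)\in\RR^2\times\RR$, and set
\[
F(u,v)=\beta(\theta(u),v)\,\big(c,\,-g(\theta(u),v)\big)\quad(u\in D),\qquad F(u,v)=0\quad(u\notin D).
\]
Let $\cA=F+\int_{|z|\leq1}z\nu(dz)$. Then \eqref{eq-add} becomes $dX=F(X)dt+dS$, where $S$ is the compound Poisson process with L\'evy measure $\nu$.

Along any solution of $x'=F(x)$, the component $u$ moves parallel to $c$. So if $u(0)\notin D$ the solution is constant, and if $u(0)\in D$ the equation is \eqref{sv} for $(\theta(u),v)$. By Lemma \ref{lem-ode} there is a unique global solution from every point. The solution map has a Borel graph, and hence is Borel \cite[Theorem 14.12]{Kechris}. Solving between consecutive jumps of $S$ gives existence and uniqueness for \eqref{eq-add}. The strong Markov property follows as in Lemma \ref{lem-clock}.

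Write $X^0=(u,v)$. The initial point is unblocked, and jumps do not change $\theta(u)$. Almost surely no jump time belongs to the null set $\cE$, whereas the first coordinate of a blocked point does. By induction over the jumps, $\theta(u(t))=t$ for all $t$, and $(\theta(u),v)$ is unblocked just after each jump.

Let $t\in K_k$. Almost surely $t$ is not a jump time. Apply Lemma \ref{lem-ode} from the last jump before $t$, or from time $0$ if there is none. It gives $v(t)\leq k$ a.s., so $t\in\cE(X^0)$.

Let $t>0$ with $t\notin\cE$, and let $q=(q_1,q_2,q_3)\in\QQ^3\setminus\{0\}$. The point $t$ has positive distance from the finitely many sets $K_k$ with $k<q_3$. Hence $g\leq C$ on $(t-\delta_0,t)\times(-\infty,q_3]$ for some $C<\infty$ and $\delta_0\in(0,t)$. Let $\delta<\delta_0$. With positive probability, $S$ has exactly one jump in $[0,t]$, this jump equals $q$, and it occurs in $(t-\delta,t)$. Before the jump $X^0(s)=(sc,0)$, so on this event
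\[
|X^0(t)-(tc,0)-q|\leq C\delta.
\]
As $\delta$ is arbitrary, $(tc,0)+q\in S_t$. These points are dense, so $t\notin\cE(X^0)$.
\end{proof}

\section{Applications I: irreducibility}

\subsection{Coercive equations without uniqueness}

A one-sided bound on the coefficients removes the exceptional times, even when there is no Markov family.

\begin{prop}\label{prop-coercive}
Let Assumption \ref{ass-N} hold. Suppose that for every $y$ in a subset of $V$ which is dense in $H$, there are $r_y,C_y>0$ such that
\begin{equation}\label{one}
2\langle\cA(v),v-y\rangle+\int_{Z_1^c}|\sigma(v,z)|^2\nu(dz)\leq C_y,\qquad v\in V\cap B(y,r_y).
\end{equation}
Let $X$ be any solution of \eqref{eq} for which $(1+\|X\|_V)(1+\|\cA(X)\|_{V^*})$ is a.s.\ locally integrable in time. Then $X(T)$ has full support for every $T>0$.
\end{prop}

\begin{proof}
Fix such a $y$ and $r\in(0,r_y]$. Choose $\delta\in(0,T)$ with $(C_yr^{-2}+\nu(Z_1))\delta\leq1/2$. By Theorem \ref{thm-ae} there is $s\in(T-\delta,T)$ such that $F=\{|X(s)-y|<r/2\}$ has positive probability. Let $\tau$ be the time of the first atom of $N$ in $Z_1$ after $s$. For $t\geq s$ put
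\[
Y(t)=X(s)-y+\int_s^{t\wedge\tau}\cA(X(u))du+M(t),\qquad M(t)=\int_s^{t\wedge\tau}\!\!\int_{Z_1^c}\sigma(X(u-),z)\tilde N(dz,du).
\]
Then $Y=X-y$ on $[s,\tau)$. Under our integrability hypothesis, the It\^o formula of Gy\"ongy and Krylov \cite{GK} gives
\[
|Y(t)|^2=|Y(s)|^2+2\int_s^{t\wedge\tau}\langle\cA(X(u)),X(u)-y\rangle du+2\int_s^t\langle Y(u-),dM(u)\rangle+[M](t).
\]

Let $\zeta=\inf\{t\geq s:|Y(t)|\geq r\}$. Compensating $[M]$ and using \eqref{one}, we see that $|Y(t\wedge\zeta)|^2$ is at most $|Y(s)|^2+C_y(t-s)$ plus a local martingale vanishing at time $s$. Localization and Fatou's lemma yield
\[
r^2\,\PP(F\cap\{\zeta\leq T\})\leq(r^2/4+C_y\delta)\,\PP(F).
\]
Also $\PP(F\cap\{\tau\leq T\})\leq\nu(Z_1)\delta\,\PP(F)$. Therefore
\[
\PP(X(T)\in B(y,r))\geq\PP(F\cap\{\zeta\wedge\tau>T\})\geq\PP(F)/4>0.\qedhere
\]
\end{proof}

\begin{exmp}[Variational SPDEs]
Suppose that there are $\alpha>1$, $c>0$ and a locally bounded function $\Psi$ on $[0,\infty)$ such that, for all $v\in V$,
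\begin{gather*}
2\langle\cA(v),v\rangle+\int_{Z_1^c}|\sigma(v,z)|^2\nu(dz)+c\|v\|_V^\alpha\leq\Psi(|v|),\\
\|\cA(v)\|_{V^*}\leq\Psi(|v|)(1+\|v\|_V^{\alpha-1}).
\end{gather*}
Young's inequality gives \eqref{one} for every $y\in V$. So under Assumption \ref{ass-N}, every solution with paths in $L^\alpha_{loc}([0,\infty);V)$, on any stochastic basis, has full support at every positive time. The hemicontinuity and local monotonicity assumed in \cite[Proposition 4.1]{WYZZ} are not needed for this.
\end{exmp}

\begin{exmp}[Measurable coefficients]
On $\RR^d$ consider
\[
dX(t)=b(X(t))dt+g(X(t-))dL(t).
\]
Suppose that $b$, the matrix $g$ and its inverse are Borel and locally bounded, and that $\supp\nu$ contains a neighbourhood of $0$. Then \eqref{one} holds.

Let $C\neq\RR^d$ be non-empty and closed, and take $x_0\in\partial C$. There is $\epsilon>0$ such that $\supp J(x,\cdot)\supset B(x,2\epsilon)$ for all $x\in B(x_0,\epsilon)$. Each such ball $B(x,2\epsilon)$ meets the complement of $C$, so Assumption \ref{ass-N} holds. Thus every weak solution has full support at every positive time. Condition (W3) can fail here, for instance when $g=(1+1_{\QQ^d})\,{\rm Id}$ and $\nu$ has no atoms.
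\end{exmp}

\subsection{Approximation schemes and other perturbations}

Let Assumptions \ref{ass-N} and \ref{ass-M} hold. Suppose that, for each $x$ and $t$, $X^x(t)$ is the limit in law of random variables $X_n^x(t)$ whose laws depend continuously on $x$. These may come from Galerkin approximations, regularized coefficients or a time discretization. Then Theorem \ref{thm-all}(c) gives irreducibility. The convergence need not be uniform in $x$, and the approximations need not be irreducible.

Identity \eqref{jump} is unchanged when any continuous adapted term is added to the equation. Theorems \ref{thm-ae} and \ref{thm-all} therefore cover an additional Wiener integral, a continuous reflection term or a multi-valued drift. For example, the limit solutions of the evolution inclusions in \cite[Section 5]{WYZZ} have the same jumps as $L$ and depend continuously on $x$. When $\Gamma=H$, Theorem \ref{thm-all}(b) applies to them directly.

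\section{Applications II: ergodicity}

Exceptional times do not affect time averages, so (W2) is not needed for conclusions about invariant measures. The uniqueness argument below is the usual one for semigroups with the $e$-property; see \cite{KSS}.

\begin{prop}
Under Assumptions \ref{ass-N} and \ref{ass-M}, every invariant probability measure has support $H$. Suppose in addition that there is a point $y_0$ at which $\{P_t\varphi\}_{t\geq0}$ is equicontinuous for every bounded Lipschitz function $\varphi$. Then there is at most one invariant probability measure.
\end{prop}

\begin{proof}
Let $\pi$ be invariant, and let $U$ be non-empty and open. By Theorem \ref{thm-ae},
\[
\pi(U)=\int_H\int_0^1P_t(x,U)\,dt\,\pi(dx)>0.
\]

For uniqueness, the ergodic decomposition reduces the claim to showing that two ergodic invariant measures $\pi_1,\pi_2$ coincide. Fix a bounded Lipschitz function $\varphi$, and put $Q_t\varphi=t^{-1}\int_0^tP_s\varphi\,ds$. By the mean ergodic theorem \cite[Chapter 3]{DZ}, $Q_t\varphi\to\pi_i(\varphi)$ in $L^2(\pi_i)$. So there is a sequence $t_n\to\infty$ along which the convergence holds $\pi_i$-almost everywhere for $i=1,2$.

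Both measures have full support. Hence every neighbourhood of $y_0$ contains points $y_1,y_2$ with $Q_{t_n}\varphi(y_i)\to\pi_i(\varphi)$. Equicontinuity at $y_0$ now gives $\pi_1(\varphi)=\pi_2(\varphi)$. Therefore $\pi_1=\pi_2$.
\end{proof}

\end{document}
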